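\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\G}{\mathcal G}
\newcommand{\Inv}{\mathcal I_{\mathbb P}}
\newcommand{\vl}{\underline v}
\newcommand{\wl}{\underline w}
\newcommand{\yl}{\underline y}
\newcommand{\tmu}{\widetilde\mu}
\newcommand{\teta}{\widetilde\eta}
\newcommand{\El}{\underline E}
\newcommand{\Eu}{\overline E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title[Multifractal formalism for random weak Gibbs measures]{A short proof of the multifractal formalism\\ for random weak Gibbs measures}
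\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yuan's theorems on random weak Gibbs measures carried by $C^1$ attractors coded by a random subshift of finite type. They give the $L^q$-spectrum, the multifractal formalism, the Hausdorff and packing dimensions of the sets of divergence points, and a $0$-$\infty$ law for gauge measures. All the lower bounds come from one counting estimate, proved by Chernoff's bound and convexity, and from one Moran construction.
\end{abstract}

\maketitle

\section{Introduction}

A weak Gibbs measure is an eigenmeasure of the transfer operator of a potential which is only continuous. The mass of a cylinder of length $n$ is then known only up to a factor $e^{o(n)}$, and the pressure need not be differentiable. On a conformal repeller, such a measure $\mu$ still obeys the multifractal formalism: the set $E(\mu,d)$ of points of local dimension $d$ satisfies
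\[
\dim_H E(\mu,d)=\inf_{q\in\R}\{qd-\tau_\mu(q)\},
\]
where $\tau_\mu$ is the $L^q$-spectrum. For H\"older potentials this goes back to \cite{CLP,Rand}, and for continuous ones to \cite{Olivier,FFW,Kes,FLW}.

For random dynamics, H\"older potentials are treated in \cite{Kifer95,MSU}, and continuous potentials on a full shift in \cite{FS}. Yuan \cite{Yuan} obtained a complete description for continuous potentials and $C^1$ maps which contract in the mean. In his model the coding is a random subshift with unbounded alphabets and mixing times, and the basic intervals may touch. His proof approximates the potentials by H\"older ones and applies the random Ruelle--Perron--Frobenius theorem and the analyticity of the pressure. It then proves an almost doubling property for the resulting Gibbs measures, and concatenates them along the return times to a sequence of Egorov sets.

This paper proves Yuan's two theorems, under his hypotheses, without these steps. We fix a typical environment and stop the construction of the attractor when the intervals reach length $e^{-n}$. The weak Gibbs property gives, for \emph{every} interval $v$ of scale $e^{-m}$ and all $n\ge m$,
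\begin{equation}\label{intro}
\sum_{u}\Big(\frac{\text{mass of }u}{\text{mass of }v}\Big)^q=e^{-(n-m)T(q)+o(n)}.
\end{equation}
Here $u$ runs over the descendants of $v$ of scale $e^{-n}$, and $T$ solves the usual pressure equation. After this point the randomness plays no role.

Where $T$ is differentiable, Chernoff's bound turns \eqref{intro} into a count of the descendants with a given exponent. Since the count is uniform in $v$ and $m$, the pairs (exponent, growth rate) for which it holds form a closed convex set. This settles the phase transitions and the endpoints of the spectrum at once. The error $o(n)$ still allows steps with $n/m\to1$, and iterating them gives Moran sets on which the local exponent follows any prescribed profile. Touching intervals are handled by discarding the two outermost descendants at each step. Each lower bound in the two theorems is then a choice of profile.

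Section \ref{s2} gives the setting, the statements and the relation to earlier work. Section \ref{s3} proves \eqref{intro}, the variational formulas and the counting estimate. Section \ref{s4} proves the theorems.

\section{Setting and main results}\label{s2}

\subsection{Random subshift, entropy, pressure and weak Gibbs measures}

Let $\sigma$ be an ergodic measure-preserving map of a complete probability space $(\Omega,\mathcal F,\PP)$. Let $l\ge1$ be a random integer with $\int\log l\dd\PP<\infty$ and $\PP(l\ge2)>0$. Let $A(\omega)$ be a measurable $l(\omega)\times l(\sigma\omega)$ matrix of zeros and ones, with no zero row or column. We assume mixing: for some random integer $M$, the product $A(\omega)A(\sigma\omega)\cdots A(\sigma^{M(\omega)-1}\omega)$ is almost surely positive. Put
\[
\Sigma_\omega=\{\vl=v_0v_1\cdots:\ 1\le v_k\le l(\sigma^k\omega)\text{ and } A_{v_k,v_{k+1}}(\sigma^k\omega)=1\text{ for all }k\}.
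\]
We write $\Sigma_{\omega,n}$ for the set of prefixes of length $n$ of these sequences, and $[v]\subset\Sigma_\omega$ for the cylinder of a word $v$. On $\Sigma_\Omega=\{(\omega,\vl):\vl\in\Sigma_\omega\}$ acts the map $F(\omega,v_0v_1\cdots)=(\sigma\omega,v_1v_2\cdots)$. Let $\Inv$ be the set of $F$-invariant probability measures with marginal $\PP$, and let $h_\rho(F)$ be the entropy of $\rho\in\Inv$ relative to $\mathcal F$.

Let $\LL$ be the space of measurable functions $\Upsilon$ on $\Sigma_\Omega$ such that $\Upsilon(\omega,\cdot)$ is almost surely continuous and $\|\Upsilon\|=\int\sup|\Upsilon(\omega,\cdot)|\dd\PP<\infty$. Put $S_n\Upsilon=\sum_{i<n}\Upsilon\circ F^i$. By Kingman's theorem the \emph{pressure}
\begin{equation}\label{pressure}
P(\Upsilon)=\lim_{n\to\infty}\frac1n\log\sum_{v\in\Sigma_{\omega,n}}\sup_{\vl\in[v]}e^{S_n\Upsilon(\omega,\vl)}
\end{equation}
exists almost surely and in $L^1$, and is constant. As in \cite{Yuan}, we use the variational principle.

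\begin{proposition}[\cite{Bog,Kifer01,KL}]\label{VP}
The set $\Inv$ is convex, and compact for the weakest topology making the maps $\rho\mapsto\int\Upsilon\dd\rho$, $\Upsilon\in\LL$, continuous. The function $\rho\mapsto h_\rho(F)$ is bounded, concave and upper semicontinuous, and
$P(\Upsilon)=\max_{\rho\in\Inv}\{h_\rho(F)+\int\Upsilon\dd\rho\}$ for $\Upsilon\in\LL$.
\end{proposition}

This is often stated over an invertible Lebesgue base. The usual proof needs neither assumption, and we recall it in the appendix.

The transfer operator $\mathcal L^\omega_\Upsilon:C(\Sigma_\omega)\to C(\Sigma_{\sigma\omega})$ is given by
\[
\mathcal L^\omega_\Upsilon f(\yl)=\sum_{s:\,s\yl\in\Sigma_\omega}e^{\Upsilon(\omega,s\yl)}f(s\yl).
\]
A \emph{random weak Gibbs measure} for $\Upsilon$ is a family of probability measures $\tmu_\omega$ on $\Sigma_\omega$ such that, almost surely, $(\mathcal L^\omega_\Upsilon)^*\tmu_{\sigma\omega}=\lambda(\omega)\tmu_\omega$ for some $\lambda(\omega)>0$. We shall not need it to be measurable in $\omega$.

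\subsection{The random attractor}

For $1\le s\le l(\omega)$, let $f^s_\omega$ be a $C^1$ diffeomorphism of $[0,1]$ onto an interval $U^s_\omega\subset[0,1]$, depending measurably on $\omega$. For each $\omega$ these intervals have disjoint interiors. For $v\in\Sigma_{\omega,n}$ put
\[
U^v_\omega=f^{v_0}_\omega\circ f^{v_1}_{\sigma\omega}\circ\cdots\circ f^{v_{n-1}}_{\sigma^{n-1}\omega}([0,1]).
\]
The empty word gives $[0,1]$.

A \emph{potential} is a measurable function $\phi(\omega,s,x)$, defined for $s\le l(\omega)$ and $x\in U^s_\omega$, which is almost surely continuous in $x$ and such that $\|\phi(\omega)\|_\infty=\sup_{s,x}|\phi(\omega,s,x)|$ is integrable. Define $\psi$ by $\psi(\omega,s,f^s_\omega(y))=\log|(f^s_\omega)'(y)|$. We assume that $\psi$ is a potential and that
\begin{equation}\label{contr}
c_\psi=-\int\sup_{s,x}\psi(\omega,s,x)\dd\PP(\omega)>0 .
\end{equation}
By the mean value theorem and the ergodic theorem, almost surely
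\begin{equation}\label{shrink}
\max_{v\in\Sigma_{\omega,n}}|U^v_\omega|\le e^{-c_\psi n+o(n)}.
\end{equation}
So the intervals along $\vl\in\Sigma_\omega$ shrink to a point $\pi_\omega(\vl)$, and $\pi_\omega$ is continuous. The attractor is $X_\omega=\pi_\omega(\Sigma_\omega)$.

Fix a potential $\phi$, and define $\Phi,\Psi\in\LL$ by
\[
\Phi(\omega,\vl)=\phi(\omega,v_0,\pi_\omega(\vl)),\qquad \Psi(\omega,\vl)=\psi(\omega,v_0,\pi_\omega(\vl)).
\]
Let $(\tmu_\omega)$ be a random weak Gibbs measure for $\Phi$, and let $\mu_\omega=\tmu_\omega\circ\pi_\omega^{-1}$. Subtracting a constant from $\phi$, we assume $P(\Phi)=0$. By \eqref{contr}, for each $q\in\R$ there is a unique $T(q)\in\R$ with
\[
P(q\Phi-T(q)\Psi)=0 .
\]
The function $T$ is concave (see Lemma \ref{T}). We set
\[
I=[d_-,d_+]=[T'(+\infty),T'(-\infty)],\qquad T^*(d)=\inf_{q\in\R}\{qd-T(q)\}.
\]

\subsection{Multifractal analysis of $\mu_\omega$}

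All balls are closed. For a probability measure $\mu$ on $[0,1]$, let $Z_\mu(q,r)=\sup\sum_i\mu(B_i)^q$, the supremum being over families of disjoint balls of radius $r$ centered in $\supp\mu$. The $L^q$-spectra $\tau_\mu(q)$ and $\overline\tau_\mu(q)$ are the lower and upper limits of $\log Z_\mu(q,r)/\log r$ as $r\to0$.

The lower and upper local dimensions at $x\in\supp\mu$ are the lower and upper limits of $\log\mu(B(x,r))/\log r$. Let $\El(\mu,d)$ and $\Eu(\mu,d)$ be the sets where they respectively equal $d$. Put
\[
E(\mu,d,d')=\El(\mu,d)\cap\Eu(\mu,d'),\qquad E(\mu,d)=E(\mu,d,d).
\]

\begin{theorem}[Yuan \cite{Yuan}]\label{main}
For $\PP$-almost every $\omega$ the following hold.
\begin{enumerate}
\item For all $q\in\R$,
\[
\tau_{\mu_\omega}(q)=\overline\tau_{\mu_\omega}(q)=T(q)=\min_{\rho\in\Inv}\frac{h_\rho(F)+q\int\Phi\dd\rho}{\int\Psi\dd\rho}.
\]
\item The multifractal formalism holds everywhere. That is, $E(\mu_\omega,d)=\emptyset$ for $d\in(\R\cup\{\infty\})\setminus I$, and for $d\in I$
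\[
\dim_HE(\mu_\omega,d)=T^*(d)=\max_{\rho\in\Inv}\Big\{-\frac{h_\rho(F)}{\int\Psi\dd\rho}:\ \frac{\int\Phi\dd\rho}{\int\Psi\dd\rho}=d\Big\}.
\]
\item For all $d\le d'$ in $I$,
\[
\dim_HE(\mu_\omega,d,d')=\min\{T^*(d),T^*(d')\},\qquad\dim_PE(\mu_\omega,d,d')=\max_{[d,d']}T^*.
\]
\item For all $d\in I$, $\dim_H\El(\mu_\omega,d)=\dim_H\Eu(\mu_\omega,d)=T^*(d)$, and
\[
\dim_P\El(\mu_\omega,d)=\sup_{d'\ge d}T^*(d'),\qquad\dim_P\Eu(\mu_\omega,d)=\sup_{d'\le d}T^*(d').
\]
\end{enumerate}
\end{theorem}

A \emph{gauge} is a nondecreasing function $g:[0,\infty)\to[0,\infty)$ with $g(0)=0$. Let $\mathcal H^g$ and $\mathcal P^g$ be the associated Hausdorff and packing measures, with $g$ applied to diameters \cite{Mattila}.

\begin{theorem}[Yuan \cite{Yuan}]\label{zeroinf}
For $\PP$-almost every $\omega$, every $d\in I$ with $T^*(d)<\max T^*$ and every gauge $g$,
\begin{align*}
\mathcal H^g(E(\mu_\omega,d))&=\begin{cases}0&\text{if }\limsup_{r\to0}\frac{\log g(r)}{\log r}>T^*(d),\\ \infty&\text{otherwise,}\end{cases}\\
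\mathcal P^g(E(\mu_\omega,d))&=\begin{cases}0&\text{if }\liminf_{r\to0}\frac{\log g(r)}{\log r}>T^*(d),\\ \infty&\text{otherwise.}\end{cases}
\end{align*}
\end{theorem}

We know of no proof of these theorems other than \cite{Yuan}. Among later works, \cite{BRS} computes entropy spectra for a deterministic subshift over a quasi-Bernoulli base and potentials of summable variation. The fiberwise entropy spectrum in \cite[Theorem 1.2]{Nan} is obtained for general random systems, but assumes that the pressure is differentiable.

Most of our ingredients have a history. Auxiliary measures indexed by $q$ come from \cite{BMP}, and the use of Chernoff's bound at points of differentiability is the G\"artner--Ellis argument \cite{DZ}. Obtaining concavity by concatenation goes back to Lanford \cite{Lanford}. Moran subsets built from counting estimates appear in \cite{FFW,FLW}, and Feng and Lau \cite{FL} use them to cover points of non-differentiability. Uniform assumptions on the increments of a process, in the spirit of \eqref{intro}, are used for large deviations in \cite{BB}. The closest method in the random setting is that of Feng and Shu \cite{FS}, who pass from large deviations to Moran sets on a full shift. It is noted in \cite{Yuan} that their method does not extend easily to random subshifts. What makes this route short here is that we count inside every cylinder of one fixed fiber, with an error measured from time zero. No word has to be moved to another fiber or glued to another word.

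The upper bounds in Section \ref{upper} are the standard ones \cite{Olsen,LN}. The weak Gibbs estimate of Section \ref{gibbs} is also in \cite{Yuan}, and the idea of proving Theorem \ref{zeroinf} by approaching $d$ slowly is taken from there (see also \cite{MWW}). We prove all of these below.

\section{Basic properties of random weak Gibbs measures}\label{s3}

From now on $\omega$ lies in a set of full measure, on which countably many instances of the ergodic theorem and of \eqref{pressure} hold. We often drop $\omega$ from the notation. The symbol $o(n)$ stands for a quantity bounded in absolute value by a nondecreasing function $e(n)$ with $e(n)/n\to0$. This function may depend on $\omega$ and on the parameter $q$, but \emph{never on the words or points involved}.

\subsection{The weak Gibbs estimate}\label{gibbs}

Let $G(\omega)=\log l(\omega)+\|\phi(\omega)\|_\infty+\|\psi(\omega)\|_\infty$. Since $G$ is integrable, the ergodic theorem gives
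\begin{equation}\label{short}
\sum_{n\le i<N}G(\sigma^i\omega)=o(n)\qquad\text{whenever }N=n+o(n).
\end{equation}

\begin{lemma}\label{basic}
We have $P(0)>0$, and the following hold almost surely.
\begin{enumerate}
\item For $v\in\Sigma_{\omega,n}$ and $\vl,\wl\in[v]$,
\[
S_n\Phi(\vl)=S_n\Phi(\wl)+o(n),\qquad\log|U^v|=S_n\Psi(\vl)+o(n).
\]
\item For each $n$ there is $N=n+o(n)$, $N\ge n$, such that for all $v\in\Sigma_{\omega,n}$ and $\yl\in\Sigma_{\sigma^N\omega}$, some $u\in\Sigma_{\omega,N}$ with prefix $v$ satisfies $u\yl\in\Sigma_\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $b_k(\omega)$ be the largest oscillation of $\phi(\omega,v_0,\cdot)$ or $\psi(\omega,v_0,\cdot)$ on an interval $U^v_\omega$ with $v\in\Sigma_{\omega,k}$. Then $b_k\le2G$, and $b_k$ decreases to $0$ by \eqref{shrink}. By the mean value theorem,
\[
\log|U^v|=\sum_{i<n}\psi(\sigma^i\omega,v_i,z_i)\qquad\text{for some }z_i\in U_{\sigma^i\omega}^{v_i\cdots v_{n-1}}.
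\]
So both errors are at most $\sum_{i<n}b_{n-i}(\sigma^i\omega)$. For fixed $k$, this is at most
\[
\sum_{i<n}b_k(\sigma^i\omega)+2\sum_{n-k\le i<n}G(\sigma^i\omega)=n\int b_k\dd\PP+o(n),
\]
and $\int b_k\dd\PP\to0$ as $k\to\infty$.

(2) Choose $M_0$ such that $\Omega_0=\{M\le M_0,\ l\ge2\}$ has positive measure. As the matrices have no zero column, if $\sigma^t\omega\in\Omega_0$ then any symbol at time $t$ can be joined to any symbol at any time $\ge t+M_0$. The orbit of $\omega$ visits $\Omega_0$ with frequency $\PP(\Omega_0)$, so its first visit $t\ge n$ is $n+o(n)$. Take $N=t+M_0$.

Finally, the symbols at every $M_0$-th visit can be prescribed freely. Hence $P(0)\ge\PP(\Omega_0)(\log2)/M_0>0$.
\end{proof}

\begin{proposition}\label{weak}
Let $\Upsilon=q\Phi-T(q)\Psi$. For almost every $\omega$ there are probability measures $\nu_k$ on $\Sigma_{\sigma^k\omega}$ and numbers $\lambda_k>0$ with $(\mathcal L_\Upsilon^{\sigma^k\omega})^*\nu_{k+1}=\lambda_k\nu_k$ for all $k\ge0$. For any such sequence,
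\[
\nu_0[v]=e^{S_n\Upsilon(\vl)+o(n)}\qquad(v\in\Sigma_{\omega,n},\ \vl\in[v]).
\]
In particular, taking $q=1$, we have $\tmu[v]=e^{S_n\Phi(\vl)+o(n)}$ and $\supp\mu_\omega=X_\omega$.
\end{proposition}

\begin{proof}
Write $\mathcal L_k=\mathcal L_\Upsilon^{\sigma^k\omega}$. Since $\mathcal L_k1>0$, the map $\nu\mapsto\mathcal L_k^*\nu/\nu(\mathcal L_k1)$ is weak$^*$ continuous on probability measures. Pull back any probability measure from time $j$ by these maps, and let $j\to\infty$ along a diagonal subsequence. This gives $(\nu_k)$.

Now take $N$ from Lemma \ref{basic}(2). Iterating the eigenvalue equation,
\[
\lambda_0\cdots\lambda_{N-1}\,\nu_0[v]=\int\sum_u e^{S_N\Upsilon(u\yl)}\dd\nu_N(\yl),
\]
where $u\in\Sigma_{\omega,N}$ has prefix $v$ and $u\yl\in\Sigma_\omega$. The sum has at least one term and, by \eqref{short}, at most $e^{o(n)}$ terms. By \eqref{short} and Lemma \ref{basic}(1), each term is $e^{S_n\Upsilon(\vl)+o(n)}$. So the right side is $e^{S_n\Upsilon(\vl)+o(n)}$. Summing over $v$ and using $P(\Upsilon)=0$, we get $\lambda_0\cdots\lambda_{N-1}=e^{o(n)}$.
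\end{proof}

\subsection{The functions $T$ and $T^*$, and the variational formulas}

For $\rho\in\Inv$ we have $\int\Psi\dd\rho\le-c_\psi$. Put
\[
\alpha(\rho)=\frac{\int\Phi\dd\rho}{\int\Psi\dd\rho},\qquad D(\rho)=-\frac{h_\rho(F)}{\int\Psi\dd\rho}\ge0,
\]
and let $\Gamma=\{(T'(q),\,qT'(q)-T(q)):\ T\text{ is differentiable at }q\}$.

\begin{lemma}\label{T}\leavevmode
\begin{enumerate}
\item $T(q)=\min_\rho\{q\alpha(\rho)-D(\rho)\}$. Hence $T$ is concave and Lipschitz, $I$ is compact, and $T^*=-\infty$ outside $I$.
\item On $I$, the function $T^*$ is concave, continuous and nonnegative. Its maximum is $s_0=-T(0)>0$, attained at $d_0=T'(0+)$.
\item Every closed convex subset of $\R^2$ containing $\Gamma$ contains the graph of $T^*$ over $I$.
\item $T^*(d)=\max\{D(\rho):\alpha(\rho)=d\}$ for $d\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition \ref{VP}, $h_\rho(F)+q\int\Phi\dd\rho-T(q)\int\Psi\dd\rho\le0$ for all $\rho$, with equality for some $\rho_q$. Dividing by $\int\Psi\dd\rho$ gives (1), since $\alpha$ is bounded. If $T$ is differentiable at $q$, the affine function given by $\rho_q$ is tangent to $T$ at $q$. Therefore
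\begin{equation}\label{tangent}
(T'(q),\,qT'(q)-T(q))=(\alpha(\rho_q),D(\rho_q)).
\end{equation}

Let $\mathcal C$ be closed and convex with $\Gamma\subset\mathcal C$, and let $q\in\R$. The one-sided derivatives $T'(q\pm)$ are limits of $T'(q_j)$ along points of differentiability $q_j\to q$. So $\mathcal C$ contains $(d,qd-T(q))$ for $d=T'(q\pm)$, and then for all $d\in[T'(q+),T'(q-)]$. For such $d$ we have $qd-T(q)=T^*(d)$. As $q$ varies, these $d$ fill a dense subinterval of $I$.

By \eqref{tangent} we may take $\mathcal C=\R\times[0,\infty)$, so $T^*\ge0$ on this subinterval. Being an infimum of affine functions, $T^*$ is concave and upper semicontinuous. Hence it is nonnegative on the compact interval $I$, and so continuous there. This proves (3). Also $T^*\le-T(0)=T^*(d_0)$, and $-T(0)=\max D>0$ because $P(0)>0$. This proves (2).

By (1), $D(\rho)\le T^*(\alpha(\rho))$. For the converse, consider $\mathcal C=\{(\alpha(\rho),s):\rho\in\Inv,\ s\le D(\rho)\}$. It is closed, because $\Inv$ is compact, $\alpha$ is continuous and $D$ is upper semicontinuous. If $\rho=(1-t)\rho'+t\rho''$ and $w=t\int\Psi\dd\rho''/\int\Psi\dd\rho$, then
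\[
\alpha(\rho)=(1-w)\alpha(\rho')+w\alpha(\rho''),\qquad D(\rho)\ge(1-w)D(\rho')+wD(\rho'').
\]
Since $w$ runs over $[0,1]$ as $t$ does, $\mathcal C$ is convex. It contains $\Gamma$ by \eqref{tangent}, so (3) gives (4).
\end{proof}

\subsection{Partition functions at a given scale}

For an integer $n\ge0$, let $\G_n$ be the set of words $v$ with $|U^v|\le e^{-n}$ which have no proper prefix with this property. By \eqref{shrink} it is finite. Its cylinders partition $\Sigma_\omega$, and its intervals have disjoint interiors. For $m\le n$ and $v\in\G_m$, let $\G_n(v)$ be the set of $u\in\G_n$ with prefix $v$. Their cylinders partition $[v]$. For such $u$ put
\[
\Delta(v,u)=\log\big(\tmu[v]/\tmu[u]\big)\ge0 .
\]

\begin{proposition}\label{scale}
For almost every $\omega$, we have $|U^u|=e^{-n+o(n)}$ for $u\in\G_n$. Moreover, for every $q\in\R$, uniformly in $0\le m\le n$ and $v\in\G_m$,
\begin{equation}\label{key}
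\sum_{u\in\G_n(v)}e^{-q\Delta(v,u)}=e^{-(n-m)T(q)+o(n)}.
\end{equation}
\end{proposition}

\begin{proof}
Let $u\in\G_n$ have length $k\ge1$, and let $u'$ be its prefix of length $k-1$. Then $|U^u|\le e^{-n}<|U^{u'}|$, so $k=O(n)$ by \eqref{shrink}. By Lemma \ref{basic}(1) and \eqref{short}, $\log|U^{u'}|-\log|U^u|=o(k)=o(n)$. This is the first claim.

For rational $q$, Proposition \ref{weak} and Lemma \ref{basic}(1) give a measure $\nu$ with
\[
\nu[u]=\tmu[u]^q\,|U^u|^{-T(q)}e^{o(n)}=\tmu[u]^q\,e^{nT(q)+o(n)}\qquad(u\in\G_n).
\]
Then \eqref{key} is the identity $\sum_{u\in\G_n(v)}\nu[u]=\nu[v]$. The left side of \eqref{key} is monotone in $q$, and $T$ is continuous, so \eqref{key} extends to all real $q$.
\end{proof}

We now fix an $\omega$ for which Propositions \ref{weak} and \ref{scale} hold, and write $\mu=\mu_\omega$. No further null set is removed.

\subsection{Counting descendants}

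The next statement is the heart of the proof.

\begin{proposition}\label{count}
Let $\eps>0$. For all large $n$, all $m\le n$, all $v\in\G_m$ and all $d\in I$,
\[
\#\{u\in\G_n(v):\ |\Delta(v,u)-d(n-m)|\le\eps n\}\ \ge\ e^{T^*(d)(n-m)-\eps n}.
\]
\end{proposition}

\begin{proof}
Write $L=n-m$. Let $\mathcal C$ be the set of $(d,s)\in\R^2$ with the following property: for every $\eps>0$ and all large $n$, for all $m\le n$ and $v\in\G_m$, at least $e^{sL-\eps n}$ words $u\in\G_n(v)$ satisfy $|\Delta(v,u)-dL|\le\eps n$. Since $L\le n$, the set $\mathcal C$ is closed.

\emph{$\mathcal C$ is convex.} Let $(d,s),(d',s')\in\mathcal C$, and put $k=\lceil(m+n)/2\rceil\ge n/2$. Use the first pair from scale $m$ to scale $k$. Inside each word obtained, use the second pair from scale $k$ to scale $n$. The counts multiply, the values of $\Delta$ add, and the errors total at most $2\eps n+O(1)$. So the midpoint of the two pairs lies in $\mathcal C$, which suffices because $\mathcal C$ is closed.

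\emph{$\mathcal C$ contains $\Gamma$.} Let $d=T'(q)$ and $\eps>0$. Choose $\zeta>0$ with $T(q\pm\zeta)\ge T(q)\pm\zeta d-\zeta\eps/2$. In \eqref{key}, the terms with $\pm(dL-\Delta(v,u))>\eps n$ contribute at most
\[
e^{\pm\zeta dL-\zeta\eps n}\sum_{u\in\G_n(v)}e^{-(q\pm\zeta)\Delta(v,u)}\le e^{-LT(q)-\zeta\eps n/2+o(n)}.
\]
So for large $n$ the terms with $|\Delta(v,u)-dL|\le\eps n$ carry at least half of the sum \eqref{key}. Each is at most $e^{-qdL+|q|\eps n}$, so their number is at least $e^{(qd-T(q))L-|q|\eps n-o(n)}$. As $\eps$ is arbitrary, $(d,qd-T(q))\in\mathcal C$.

By Lemma \ref{T}(3), $\mathcal C$ contains the graph of $T^*$ over $I$. This graph is compact. Applying the definition of $\mathcal C$, with $\eps/2$, to a finite $\eps/2$-net of it gives the uniformity in $d$.
\end{proof}

Call $u\in\G_n(v)$ \emph{inner} if $U^u$ is neither the leftmost nor the rightmost interval of $\G_n(v)$.

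\begin{corollary}\label{inner}
Let $0<\delta<1$. For all large $m$, with $L=\lceil\delta m\rceil$, and for all $v\in\G_m$ and $d\in I$, there is a set $W(v,d)$ of inner words of $\G_{m+L}(v)$ such that
\[
\#W(v,d)\ge e^{(T^*(d)-\delta)L},\qquad|\Delta(v,u)-dL|\le\delta L\quad\text{for }u\in W(v,d).
\]
\end{corollary}

\begin{proof}
Fix $0<\kappa<1$ with $\kappa|I|\le\delta/2$, and let $d'=(1-\kappa)d+\kappa d_0$. Then $|d'-d|\le\delta/2$, and $T^*(d')\ge\max\{T^*(d),\kappa s_0\}$ by concavity. Apply Proposition \ref{count} to $d'$, with $n=m+L$ and $\eps=\frac\delta4\min\{\delta,\kappa s_0\}$. Since $L\ge\delta n/2$, we have $\eps n\le\frac L2\min\{\delta,\kappa s_0\}$. We obtain at least
\[
\max\{e^{(T^*(d)-\delta/2)L},\ e^{\kappa s_0L/2}\}
\]
words with $|\Delta(v,u)-dL|\le\delta L$. For large $m$ this number is at least $4$, so at least half of these words are inner. Also $e^{\delta L/2}\ge2$ for large $m$.
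\end{proof}

\section{Multifractal analysis: proof of Theorems \ref{main} and \ref{zeroinf}}\label{s4}

\subsection{Lower bound for $\tau_\mu$ and upper bounds for the dimensions}\label{upper}

\begin{lemma}\label{Lq}
For all $q\in\R$, $\tau_\mu(q)\ge T(q)$.
\end{lemma}

\begin{proof}
Let $(B_i)$ be disjoint balls of radius $r$ centered in $X_\omega$, and let $n=\lceil-\log r\rceil$. If $q<0$, choose $v_i\in\G_n$ such that $U^{v_i}$ contains the center of $B_i$. Then $U^{v_i}\subset B_i$, so the $v_i$ are distinct and $\mu(B_i)\ge\tmu[v_i]$.

If $q\ge0$, note that $B_i$ meets at most $e^{o(n)}$ intervals of $\G_n$. Let $v_i$ be the word of largest mass $\tmu[v_i]$ among them, so that $\mu(B_i)\le e^{o(n)}\tmu[v_i]$. Each interval of $\G_n$ meets at most two of the balls.

In both cases \eqref{key}, with $m=0$, gives
\[
\sum_i\mu(B_i)^q\le e^{o(n)}\sum_{v\in\G_n}\tmu[v]^q=e^{-nT(q)+o(n)}.\qedhere
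\]
\end{proof}

\begin{lemma}\label{cover}
Let $J\subset\R$ be a compact interval and $s>\max_JT^*$. There is an open set $V\supset J$ such that, for all small $r$, the set
\[
Y_r=\{x\in X_\omega:\ \log\mu(B(x,r))/\log r\in V\}
\]
is covered by at most $r^{-s}$ intervals of length $r$.
\end{lemma}

\begin{proof}
For $\beta\in J$ choose $q$ and $\eps>0$ with $s_\beta=q\beta+|q|\eps-T(q)<s$. Consider the points $x\in X_\omega$ where $\log\mu(B(x,r))/\log r$ is within $\eps$ of $\beta$. There $\mu(B(x,r))^q\ge r^{q\beta+|q|\eps}$. By Lemma \ref{Lq}, a maximal disjoint family of balls of radius $r$ centered at such points has at most $r^{-s_\beta-o(1)}$ members. The doubled balls cover all these points. Finally, finitely many of the intervals $(\beta-\eps,\beta+\eps)$ cover $J$; let $V$ be their union.
\end{proof}

Lemma \ref{Lq} with $q=-1$, applied to a single ball, shows that all upper local dimensions are finite. Lower and upper local dimensions can be computed along $r=e^{-n}$. So, with $J=\{d\}$, each point of $\El(\mu,d)\cup\Eu(\mu,d)$ lies in $Y_{e^{-n}}$ for infinitely many $n$. If $d\notin I$ we may take $s<0$, and then $Y_r$ is empty for small $r$. Hence all lower and upper local dimensions lie in $I$. If $d\in I$, the convergence of $\sum_ne^{ns}e^{-ns'}$ for $s'>s>T^*(d)$ gives
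\begin{equation}\label{upH}
\dim_H\big(\El(\mu,d)\cup\Eu(\mu,d)\big)\le T^*(d).
\end{equation}

For a compact interval $J\subset I$, let $E_J$ be the set of points whose lower and upper local dimensions both lie in $J$. Then
\begin{equation}\label{union}
E_J\subset\bigcup_{N\ge1}Y^N,\qquad\text{where }Y^N=\bigcap_{r<1/N}Y_r .
\end{equation}
Each $Y^N$ has upper box dimension at most $s$, so
\begin{equation}\label{upP}
\dim_PE_J\le\max_JT^*.
\end{equation}

\subsection{Moran sets with a prescribed profile}

\begin{proposition}\label{moran}
There is a function $\eps(t)\ge0$, tending to $0$ as $t\to\infty$, with the following property. For every measurable $\theta:[0,\infty)\to I$ there are a compact set $K\subset X_\omega$ and a probability measure $\eta$ on $K$ such that, for all $x\in K$ and all large $t$,
\begin{align}
\Big|\log\mu(B(x,e^{-t}))+\int_0^t\theta\Big|&\le t\eps(t),\label{mu}\\
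\log\eta(B(x,e^{-t}))&\le-\int_0^tT^*\circ\theta+t\eps(t).\label{eta}
\end{align}
The threshold for $t$ does not depend on $\theta$ or $x$.
\end{proposition}

\begin{proof}
Choose $\delta(m)\to0$ so slowly that Corollary \ref{inner} applies to $m$ and $\delta(m)$ for all $m\ge n_0$, where $n_0\ge1$. Define
\[
\delta_k=\delta(n_k),\qquad L_k=\lceil\delta_kn_k\rceil,\qquad n_{k+1}=n_k+L_k.
\]
Then $n_{k+1}/n_k\to1$ and $\sum_{j<k}\delta_jL_j=o(n_k)$. Fix a word of $\G_{n_0}$ and let $W_0$ consist of this word. These choices do not depend on $\theta$, and neither will the error terms below.

Let $\theta_k\in I$ be the mean of $\theta$ on $[n_k,n_{k+1}]$, and put
\[
W_{k+1}=\bigcup_{v\in W_k}W(v,\theta_k),\qquad\widetilde K=\bigcap_k\bigcup_{v\in W_k}[v].
\]
Let $\teta$ be the probability measure on $\widetilde K$ which divides the mass of each $v\in W_k$ equally among the words of $W(v,\theta_k)$. Let $K$ and $\eta$ be the images of $\widetilde K$ and $\teta$ under $\pi_\omega$. By Jensen's inequality, $L_kT^*(\theta_k)\ge\int_{n_k}^{n_{k+1}}T^*\circ\theta$. So adding up the estimates of Corollary \ref{inner} gives, for $v\in W_k$,
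\begin{equation}\label{cyl}
\log\tmu[v]=-\int_0^{n_k}\theta+o(n_k),\qquad\log\teta[v]\le-\int_0^{n_k}T^*\circ\theta+o(n_k).
\end{equation}

It remains to pass to balls. Let $x\in K$ be coded by a sequence with prefixes $v^k\in W_k$, and let
\[
r_k=\min_{u\in\G_{n_{k+1}}}|U^u|=e^{-n_k+o(n_k)}.
\]
Since $v^{k+1}$ is inner, $U^{v^k}$ contains an interval of length at least $r_k$ on each side of $U^{v^{k+1}}$. So for $r<r_k$ the ball $B(x,r)$ lies in the interior of $U^{v^k}$, and it meets no other interval of $\G_{n_k}$.

Given $r=e^{-t}$, let $k$ be the largest index with $r<r_k$, and $j$ the smallest index with $n_j\ge t$. Then
\[
[v^j]\subset\pi_\omega^{-1}(B(x,r))\subset[v^k],
\]
and both $n_j$ and $n_k$ equal $t+o(t)$. As $I$ and $T^*(I)$ are bounded, \eqref{mu} and \eqref{eta} follow from \eqref{cyl}.
\end{proof}

\subsection{Proofs of the theorems}

We use the mass distribution principle \cite[Proposition 2.3]{Falconer}. If a probability measure on a compact set $K$ has lower local dimension at least $s$ at every point of $K$, then $\dim_HK\ge s$. The same holds for the upper local dimension and $\dim_PK$.

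\begin{proof}[Proof of Theorem \ref{main}]
(3) Let $\beta$ maximize $T^*$ on $[d,d']$. Let $\theta$ take the values $d,\beta,d'$ in cyclic order on the intervals $[j!,(j+1)!)$, $j\ge1$, and the value $d$ on $[0,1)$. The mean of $\theta$ on $[0,t]$ lies in $[d,d']$. For $t=(j+1)!$ it is within $O(1/j)$ of the value taken on $[j!,(j+1)!)$. So $K\subset E(\mu,d,d')$ by \eqref{mu}.

Likewise, the mean of $T^*\circ\theta$ on $[0,t]$ is at least $\min\{T^*(d),T^*(d')\}$, and its upper limit is $T^*(\beta)$. By \eqref{eta},
\[
\dim_HK\ge\min\{T^*(d),T^*(d')\},\qquad\dim_PK\ge T^*(\beta).
\]
The reverse inequalities for $E(\mu,d,d')$ follow from \eqref{upH} and \eqref{upP}.

(2) The dimension is the case $d=d'$ of (3), and the variational formula is Lemma \ref{T}(4). We saw in Section \ref{upper} that $E(\mu,d)$ is empty for $d\notin I$.

(4) We have
\[
E(\mu,d)\cup E(\mu,d,d_+)\subset\El(\mu,d)\subset E_{[d,d_+]},\qquad E(\mu,d)\cup E(\mu,d_-,d)\subset\Eu(\mu,d)\subset E_{[d_-,d]}.
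\]
Now apply (3), \eqref{upH} and \eqref{upP}.

(1) By Lemmas \ref{T}(1) and \ref{Lq}, it remains to show that $\overline\tau_\mu(q)\le T(q)$. Take $\theta$ constant, equal to $d=T'(q+)$, so that $T^*(d)=qd-T(q)$. Consider a maximal disjoint family of balls of radius $r$ centered in $K$. The doubled balls cover $K$, so by \eqref{eta} the family has at least $r^{-T^*(d)+o(1)}$ members. By \eqref{mu} each has $\mu$-mass $r^{d+o(1)}$. Hence $Z_\mu(q,r)\ge r^{qd-T^*(d)+o(1)}=r^{T(q)+o(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zeroinf}]
Put $a=T^*(d)<s_0$ and $E=E(\mu,d)$.

Suppose that $\limsup\log g(r)/\log r>a$. Choose $s'>s>a$ and $r_j\to0$ with $g(r_j)\le r_j^{s'}$. By Lemma \ref{cover} with $J=\{d\}$, each set $Y^N$ in \eqref{union} satisfies $\mathcal H^g(Y^N)\le\liminf_jr_j^{-s}g(r_j)=0$. So $\mathcal H^g(E)=0$. If $\liminf\log g(r)/\log r>a$, then $g(r)\le r^s$ near $0$ for some $s>a\ge\dim_PE$. So $\mathcal P^g(E)=0$.

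In the two remaining cases, $g(e^{-t})\ge e^{-t(a+\gamma(t))}$ for $t$ in an unbounded set $R$, where $\gamma\ge0$ tends to $0$ along $R$. The set $R$ is a half-line in the Hausdorff case and a sequence in the packing case. The function $\eps$ of Proposition \ref{moran} does not depend on the profile. So we may first choose a nonincreasing $\kappa:[0,\infty)\to[0,1]$, tending to $0$, with
\[
(s_0-a)\kappa(t)\ge\gamma(t)+\eps(t)+t^{-1/2}\qquad\text{for large }t\in R,
\]
and then take $\theta=(1-\kappa)d+\kappa d_0$. Since $\theta(t)\to d$, we have $K\subset E$ by \eqref{mu}. By concavity, $T^*\circ\theta\ge a+(s_0-a)\kappa(t)$ on $[0,t]$. So \eqref{eta} gives
\begin{equation}\label{frost}
\eta(B(x,e^{-t}))\le e^{-\sqrt t}g(e^{-t})\qquad\text{for }x\in K\text{ and large }t\in R.
\end{equation}
In particular $\eta$ has no atoms.

In the Hausdorff case, a set of diameter $r>0$ which meets $K$ lies in a ball $B(x,r)$ with $x\in K$. By \eqref{frost}, every countable cover $(C_i)$ of $K$ by sets of diameter at most $e^{-t}$ satisfies $\sum_ig(\operatorname{diam}C_i)\ge e^{\sqrt t}$ when $t$ is large. So $\mathcal H^g(E)=\infty$.

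In the packing case, every countable cover of $K$ by subsets has a member $C$ of outer measure $\eta^*(C)>0$. For large $t\in R$, take a maximal disjoint family of balls $B_i$ of diameter $e^{-t}$ centered in $C$. The doubled balls cover $C$, so \eqref{frost} gives $\sum_ig(\operatorname{diam}B_i)\ge e^{\sqrt t}\eta^*(C)$. Thus $C$ has infinite packing premeasure, and $\mathcal P^g(E)=\infty$.
\end{proof}

\appendix
\section{The variational principle over a general base}

We recall the classical proof of Proposition \ref{VP}, which follows Misiurewicz \cite{Mis}, to show that it applies under our hypotheses. Let $\mathcal M$ be the set of all probability measures on $\Sigma_\Omega$ with marginal $\PP$, with the topology of pointwise convergence on $\LL$.

\emph{Compactness.} By Tychonoff's theorem, a net in $\mathcal M$ has a cluster point $\Lambda$ which is a positive linear functional on $\LL$ with $|\Lambda(\Upsilon)|\le\|\Upsilon\|$. For each word $v$, the functional $f\mapsto\Lambda(f1_{[v]})$ on $L^1(\PP)$ has a density $p_v\ge0$. Almost surely $p_\emptyset=1$, $p_v=0$ if $v$ is not admissible, and $p_v=\sum_sp_{vs}$. For the last identity, test on sets where the next alphabet is bounded. So $p_v(\omega)=\rho_\omega[v]$, where the $\rho_\omega$ are the fiber measures of some $\rho\in\mathcal M$. This $\rho$ represents $\Lambda$ on the finite sums $\sum f_v1_{[v]}$, which are dense in $\LL$. Thus $\mathcal M$ is compact. The subset $\Inv$ is closed because $\Upsilon\circ F\in\LL$ for $\Upsilon\in\LL$.

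\emph{Entropy.} For $\rho\in\mathcal M$ let
\[
H_n(\rho)=-\int\sum_{v\in\Sigma_{\omega,n}}\rho_\omega[v]\log\rho_\omega[v]\dd\PP\le n\int\log l\dd\PP .
\]
This is the infimum of $-\int\log p_\omega(v_0\cdots v_{n-1})\dd\rho$ over the measurable probability vectors $p_\omega$ on $\Sigma_{\omega,n}$ with $\log p\in\LL$. To approach it, mix $\rho_\omega$ with a small multiple of the uniform vector. So $H_n$ is concave and upper semicontinuous. Since $\sigma^{-n}\mathcal F\subset\mathcal F$,
\begin{equation}\label{sub}
H_{n+k}(\rho)\le H_n(\rho)+H_k(F^n_*\rho).
\end{equation}
The cylinders and $\mathcal F$ generate the $\sigma$-algebra of $\Sigma_\Omega$. So for $\rho\in\Inv$, the relative Kolmogorov--Sinai theorem gives $h_\rho(F)=\lim H_n(\rho)/n=\inf H_n(\rho)/n$. This function is bounded, concave and upper semicontinuous.

\emph{Pressure.} By Jensen's inequality and \eqref{pressure}, $H_n(\rho)+\int S_n\Upsilon\dd\rho\le nP(\Upsilon)+o(n)$. Hence $h_\rho(F)+\int\Upsilon\dd\rho\le P(\Upsilon)$ on $\Inv$.

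Conversely, let $\rho^n\in\mathcal M$ put, in each fiber, a mass proportional to $e^{S_n\Upsilon}$ on the lexicographically first point of each cylinder of length $n$. The largest oscillation of $S_n\Upsilon$ on such a cylinder has integral $o(n)$, so $H_n(\rho^n)+\int S_n\Upsilon\dd\rho^n=nP(\Upsilon)+o(n)$. Fix $k$, and cut the first $n$ symbols into blocks of length $k$ in the $k$ possible ways. Then \eqref{sub} gives
\[
kH_n(\rho^n)\le\sum_{j<n}H_k(F^j_*\rho^n)+k^2\int\log l\dd\PP .
\]
By concavity, $\bar\rho^n=\frac1n\sum_{j<n}F^j_*\rho^n$ satisfies $H_k(\bar\rho^n)/k+\int\Upsilon\dd\bar\rho^n\ge P(\Upsilon)-o(1)$. Any cluster point $\rho$ of $(\bar\rho^n)$ is invariant, and satisfies $H_k(\rho)/k+\int\Upsilon\dd\rho\ge P(\Upsilon)$ for every $k$. So it attains the maximum.\qed

\end{document}
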